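\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Arr}{\mathrm{Arr}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}

\title{Oriented Polyhedral Maps without Splitting Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A splitting cycle of a graph embedded in a closed surface is a cycle which separates the surface and does not bound a disk. Zha conjectured in 1991 that every embedding of face-width at least $3$ in a surface of genus at least $2$ has one. We disprove this conjecture. For every prime $p>2^{32}$ with $p\equiv5\pmod 8$ we give an arrow presentation of an oriented polyhedral map of genus $1+p(3p^2-11p+4)/8$ whose vertices are the points of the plane $\F_p^2$ and whose faces are lines and rhombi. The dual map is an embedding of a $3$-connected graph with face-width at least $3$, and each of its separating cycles bounds a disk.
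\end{abstract}

\noindent\emph{2020 Mathematics Subject Classification:} 05C10; 52B70; 57M15

\section{Introduction}

A closed surface of genus at least $2$ can be cut along a simple closed curve into two pieces neither of which is a disk. If a graph is embedded in the surface, one may ask whether the cut can be made along a cycle of the graph. Such a cycle is called a splitting cycle, or a noncontractible separating cycle. The usual hypothesis is a lower bound on the face-width, the least number of times a noncontractible closed curve has to meet the graph. Barnette conjectured that every triangulation of genus at least $2$ has a splitting cycle. In 1991 Zha conjectured that the same holds for every embedding of face-width at least $3$, and thus for every polyhedral embedding; see \cite{DL,EZ,MT} for these problems. Zha and Zhao \cite{ZZ} found embeddings of face-width $2$ without splitting cycles and proved that face-width $6$ is sufficient on orientable surfaces; see also \cite{BMR}. On the double torus, face-width $4$ is sufficient \cite{EZ} and Barnette's conjecture is true \cite{Jennings}. Despr\'e and Lazarus \cite{DL} refuted a stronger conjecture of Mohar and Thomassen in which the genera of the two pieces are prescribed. To our knowledge, no embedding of genus at least $2$ and face-width at least $3$ was known to lack splitting cycles altogether. In this paper we construct infinitely many, so Zha's conjecture is false.

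We describe our maps using the theory of arrow presentations which Szlach\'anyi \cite{Sz} developed for the Kitaev model. It builds a map and its dual from two permutations, in the tradition of combinatorial maps \cite{LZ}. It also studies a separating closed curve through the subcomplexes on its two sides, whose Euler characteristic tells when the curve can be contracted \cite[Theorem~8.10]{Sz}. Splitting cycles are not considered there. In a similar way, a separating cycle of the dual of a map $\Sigma$ is the border of a set of vertices of $\Sigma$ which meets the boundary of every face in an arc. This is a convexity condition, and it becomes very restrictive when almost every two vertices lie on a common face. We choose the permutations so that it combines convexity along the lines of a finite affine plane with a second, incompatible, closure rule. Hardly any sets satisfy both.

Some ingredients have their own history. Maps in which any two vertices share a face are the weakly neighborly maps of Brehm and Altshuler \cite{BA}, and ours are close to being of this kind. Lines of finite geometries appear as faces of maps in the work of Figueroa-Centeno and White \cite{FW}. Using a generator of a multiplicative group to close up the rotation at a vertex is a familiar device \cite{Biggs}. Lemma~\ref{lem:window} is an instance of the rectification principle, according to which small configurations in $\F_p$ behave like rational ones \cite{BLR}. The only substantial outside results in the proof are Weil's bound for character sums and the theorem of Alon, Nathanson and Ruzsa on sums of distinct residues. Both are stated where they are used.

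In Section~\ref{sec:maps} we translate separating cycles into convex sets. Section~\ref{sec:construction} contains the arrow presentation of our maps. Convex sets occupying at most three columns of the plane are treated in Section~\ref{sec:narrow}. In Section~\ref{sec:wide} we show that the remaining ones lie on a line, up to passing to the complement. The counterexamples are then obtained in Theorem~\ref{thm:main}. They are not triangulations, and Barnette's conjecture is left open.

\section{Polyhedral maps and convex sets}\label{sec:maps}

We need only the finite case of the following notion.

\begin{defi}[{\cite[Definition 2.1]{Sz}}]
An arrow presentation $\langle\Arr,T_0,T_2\rangle$ consists of a finite set $\Arr$ and two permutations $T_0$, $T_2$ of it such that
\begin{enumerate}\itemsep=0pt
\item[(AP-1)] neither $T_0$ nor $T_2$ has a fixed point,
\item[(AP-2)] the square of $T_1:=T_0T_2$ is the identity,
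\item[(AP-3)] a $T_0$-orbit and a $T_2$-orbit have at most one element in common.
\end{enumerate}
\end{defi}

By \cite[Theorem~2.7]{Sz}, the orbits of $T_0$, $T_1$ and $T_2$ are the vertices, edges and faces of a map $\Sigma$ on a closed oriented surface $[\Sigma]$. Each face is a closed disk bounded by a cycle of the graph. The elements of $\Arr$, called arrows, are the directed edges. The permutation $T_1$ reverses an arrow, $T_2$ advances it along the boundary of a face, and $T_0$ rotates it about its source. The dual map $\Sigma^*$ is drawn on the same surface and has an arrow presentation as well \cite[Section~4]{Sz}. In the rest of this section $\Sigma$ is connected and has positive genus.

All these maps are called polyhedral in \cite{Sz}. Graph theorists reserve the word for a smaller class, so we give that class a separate name.

\begin{defi}
The map $\Sigma$ is strictly polyhedral if its graph is simple and the intersection of any two distinct closed faces is empty, a vertex or an edge.
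\end{defi}

These are the polyhedral embeddings of \cite[Section~5.5]{MT}. In particular, their graphs are $3$-connected.

\begin{lem}\label{lem:dual}
If $\Sigma$ is strictly polyhedral, then so is $\Sigma^*$, and both have face-width at least $3$.
\end{lem}

\begin{proof}
Every edge of $\Sigma$ lies on two different faces, and two faces share at most one edge. Hence the graph of $\Sigma^*$ is simple. If two vertices $u$, $v$ of $\Sigma$ lie on more than one common face, then any two of those faces meet in the edge $uv$. So there are exactly two such faces, and the dual faces of $u$ and $v$ meet in the edge dual to $uv$. Otherwise these dual faces meet in at most one vertex. Thus $\Sigma^*$ is strictly polyhedral.

A closed curve which meets the graph of a strictly polyhedral map at most twice lies in one closed face or in the union of two intersecting closed faces. Such a set is simply connected, so the curve is contractible.
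\end{proof}

\begin{defi}
Let $U$ be a set of vertices of $\Sigma$. An edge is cut by $U$ if exactly one of its endpoints belongs to $U$. We call $U$ convex if it cuts at most two edges of each face, and connected if it induces a connected subgraph. We put
\[
\chi(U):=|U|-e(U)+f(U),
\]
where $e(U)$ and $f(U)$ count the edges and the faces all of whose vertices belong to $U$.
\end{defi}

Thus $U$ is convex if and only if, whenever it contains two vertices of a face, it contains one of the two boundary arcs between them. The complement of a convex set is convex.

\begin{lem}\label{lem:sides}
Let $C$ be a cycle of the graph of $\Sigma^*$ which separates $[\Sigma]$. Let $N$ be the closure of one of its two sides and $U$ the set of vertices of $\Sigma$ lying in $N$. Then $U$ and its complement are non-empty, convex and connected. If $\chi(U)\geq0$, then $N$ is a disk.
\end{lem}

\begin{proof}
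Each side of $C$ is a non-empty union of open cells of $\Sigma^*$, and an edge of $\Sigma$ is cut by $U$ precisely when its dual belongs to $C$. At any vertex of $\Sigma^*$ the cycle $C$ uses two edges or none. This is the convexity of $U$. A side of $C$ remains connected after deleting the vertices of $\Sigma^*$, so $U$ and its complement are connected.

The cells of $N$ which are not on $C$ are dual to the vertices, edges and faces counted in $\chi(U)$. The cells on $C$ contribute $0$ to the Euler characteristic of $N$, which is therefore $\chi(U)$. Since $N$ is a connected orientable surface with one boundary component, $\chi(U)=1-2\operatorname{genus}(N)$.
\end{proof}

\section{Lines and rhombi}\label{sec:construction}

From now on $p>2^{32}$ is a prime with $p\equiv5\pmod8$. Let $\eta$ be the quadratic character of $\F_p$, let $S$ be the group of non-zero squares, and let $Q$ be the group of non-zero fourth powers. The order $(p-1)/4$ of $Q$ is odd, and $S=\{\pm1\}\times Q$.

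The parameters of our map will have to avoid the following ratios, which arise in Lemma~\ref{lem:window}. Define subsets of $\F_p$ by
\begin{align*}
\cN&:=\{0,1,2,3\}+\bigl(\{0\}\cup\{\pm2^j\mid 1\leq j\leq18\}\bigr),\\
\cR&:=\Bigl\{\frac{2n''-n-n'}{n-n'}\ \Big|\ n,n',n''\in\cN,\ n\neq n'\Bigr\}.
\end{align*}
Then $|\cN|\leq148$ and $|\cR|\leq148^3$. Exchanging $n$ and $n'$ shows that $\cR=-\cR$.

\begin{defi}
Let $(\alpha_x)_{x\in\F_p}$ be a family of elements of $\F_p\setminus\{0,1,-1\}$ and put
\[
\kappa_x:=\frac{\alpha_x-1}{\alpha_x+1}\in\F_p\setminus\{0,1,-1\}.
\]
The family is admissible if the following conditions hold for every $x$:
\begin{enumerate}\itemsep=0pt
\item[(A-1)] $\eta(\alpha_x)=\eta(\alpha_x-1)=-1$ and $\eta(\alpha_x+1)=1$;
\item[(A-2)] $-\alpha_x/\alpha_{x-1}$ generates $S$;
\item[(A-3)] neither $\kappa_x$ nor $\kappa_x^{-1}$ belongs to $\cR$;
\item[(A-4)] both for $(\rho,\sigma)=(\kappa_x^{-1},\kappa_{x+1}^{-1})$ and for $(\rho,\sigma)=(\kappa_{x+1},\kappa_x)$ we have
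\[
\rho\pm2\sigma\notin\{1,-1\},\qquad \sigma(\rho\pm1)\notin\{2,-2\}.
\]
\end{enumerate}
\end{defi}

\begin{lem}\label{lem:admissible}
An admissible family exists.
\end{lem}

\begin{proof}
Fix a generator $g$ of $Q$. Since a cycle is $3$-colorable, there is a function $i\colon\F_p\to\{0,1,2\}$ with $i(x)\neq i(x-1)$ for all $x$. We look for a family of the form $\alpha_x=g^{i(x)}\alpha$. The ratio $\alpha_x/\alpha_{x-1}$ is $g^{\pm1}$ or $g^{\pm2}$, which generates the group $Q$ of odd order. Hence (A-2) holds for every $\alpha\neq0$.

Condition (A-1) prescribes the values of $\eta$ at the seven linear expressions $\alpha$ and $g^i\alpha\pm1$, $i=0,1,2$. Their roots are distinct because $|Q|\geq3$ and $-1\notin Q$. Weil's bound \cite[Theorem~5.41]{LN} states that a polynomial $P\in\F_p[X]$ of degree $d\geq1$ without repeated roots satisfies
\[
\Bigl|\sum_{\alpha\in\F_p}\eta(P(\alpha))\Bigr|\leq(d-1)\sqrt p .
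\]
Expand the product of the seven factors $(1\pm\eta(\cdot))/2$, sum over $\alpha$ and discard the seven roots. It follows that at least $p/128-6\sqrt p-7$ values of $\alpha$ satisfy (A-1).

Each $\kappa_x$ is one of three M\"obius functions of $\alpha$. So (A-3) excludes at most $6\cdot148^3<2\cdot10^7$ values.

In (A-4), $\rho$ and $\sigma$ are M\"obius functions of $\alpha$. Their poles are different and lie in $\F_p^\times$, and $\rho$ takes the values $\pm1$ only at $0$ and $\infty$. Therefore each of the four functions $\rho\pm2\sigma$, $\sigma(\rho\pm1)$ has a pole at the pole of $\sigma$. It is non-constant of degree at most $2$, so it takes any value at most twice. There are six possible pairs $(i(x),i(x+1))$, two choices of $(\rho,\sigma)$, four functions and two forbidden values. Thus (A-4) excludes at most $192$ values of $\alpha$.

For $p>2^{32}$ we have $p/128-6\sqrt p-7>2\cdot10^7+192$, so some $\alpha$ remains.
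\end{proof}

Fix an admissible family. We refer to the sets $\{x\}\times\F_p$ and $\F_p\times\{y\}$ as column $x$ and row $y$ of the plane $\F_p^2$. The space between columns $x$ and $x+1$ is gap $x$. Let
\[
\Arr:=\{(x,y,s,\epsilon)\mid x,y\in\F_p,\ s\in\F_p^\times,\ \epsilon=\pm1\}.
\]
The element $(x,y,s,\epsilon)$ stands for the arrow of slope $s$ from $(x,y)$ to $(x+\epsilon,y+\epsilon s)$. It is called straight if $\eta(s)=\epsilon$. Define
\begin{align}
T_1(x,y,s,\epsilon)&:=(x+\epsilon,\,y+\epsilon s,\,s,\,-\epsilon),\\
T_2(x,y,s,\epsilon)&:=\begin{cases}
(x+\epsilon,\,y+\epsilon s,\,s,\,\epsilon)&\text{if }\eta(s)=\epsilon,\\
(x-1,\,y-s,\,\alpha_{x-1}s,\,+1)&\text{if }\eta(s)=1,\ \epsilon=-1,\\
(x+1,\,y+s,\,-s/\alpha_x,\,-1)&\text{if }\eta(s)=-1,\ \epsilon=+1.
\end{cases}
\end{align}

\begin{pro}\label{pro:map}
The map $T_2$ is a permutation, and with $T_0:=T_1T_2^{-1}$ the triple $\langle\Arr,T_0,T_2\rangle$ is an arrow presentation. Its map $\Sigma$ has the following properties.
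\begin{enumerate}\itemsep=0pt
\item[$(i)$] The vertices are the points of $\F_p^2$. The edges join $(x,y)$ to $(x+1,y')$ whenever $y\neq y'$.
\item[$(ii)$] The faces are of two kinds. The lines are the $p$-gons with successive vertices $(x,c+sx)$, $x\in\F_p$, one for each $c\in\F_p$ and $s\in\F_p^\times$. The rhombi of gap $x$ are the quadrangles with diagonals
\[
\{(x,\mu\pm h)\}\quad\text{and}\quad\{(x+1,\mu\pm\kappa_xh)\},\qquad \mu\in\F_p,\quad 2h\in S.
\]
Every edge lies on exactly one line and on exactly one rhombus.
\item[$(iii)$] Two distinct points of column $x$ form a diagonal of exactly one rhombus. It lies in gap $x$ if their difference is a square, and in gap $x-1$ otherwise.
\item[$(iv)$] $\Sigma$ is connected and strictly polyhedral, and its genus is $1+p(3p^2-11p+4)/8$.
\end{enumerate}
\end{pro}

\begin{proof}
On the straight arrows $T_2$ has cycles of length $p$, one for each line. For $s\in S$ we find, using $\eta(\alpha_x)=-1$ and $\eta(-1)=1$, the cycle
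\begin{align*}
(x+1,y,s,-1)&\mapsto(x,\,y-s,\,\alpha_xs,\,+1)\mapsto(x+1,\,y-s+\alpha_xs,\,-s,\,-1)\\
&\mapsto(x,\,y+\alpha_xs,\,-\alpha_xs,\,+1)\mapsto(x+1,y,s,-1).
\end{align*}
These cycles contain all the remaining arrows, so $T_2$ is a permutation. Put
\[
\mu=y+\tfrac12(\alpha_x-1)s,\qquad h=\tfrac12(\alpha_x+1)s .
\]
The sources of the four arrows are $(x+1,\mu-\kappa_xh)$, $(x,\mu-h)$, $(x+1,\mu+\kappa_xh)$ and $(x,\mu+h)$. By (A-1), $(y,s)\mapsto(\mu,h)$ is a bijection from $\F_p\times S$ onto the set of $(\mu,h)$ with $2h\in S$. The parameters $(\mu,h)$ and $(\mu,-h)$ describe the same cycle.

The permutation $T_0^{-1}=T_2T_1$ preserves the source of an arrow. Write $(s,\epsilon)$ for $(x,y,s,\epsilon)$. For $s\in S$ it acts by
\[
(s,+1)\mapsto(\alpha_xs,+1)\mapsto(\alpha_xs,-1)\mapsto\Bigl(-\frac{\alpha_x}{\alpha_{x-1}}s,\,-1\Bigr)\mapsto\Bigl(-\frac{\alpha_x}{\alpha_{x-1}}s,\,+1\Bigr).
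\]
By (A-2), all $2(p-1)$ arrows with source $(x,y)$ form a single orbit. This identifies the $T_0$-orbits with the points of the plane and completes the proof of (AP-1). Axiom (AP-2) is immediate, and (AP-3) holds because a line or a rhombus visits no point twice.

Exactly one of the two arrows of an edge is straight, so (i) and (ii) follow. By (A-1), $\kappa_x$ is a non-square. Hence the diagonals of the rhombi of gap $x$ run once through the pairs of column $x$ with square difference, and once through the pairs of column $x+1$ with non-square difference. This proves (iii).

The graph is clearly simple and connected. Two lines share at most one point. Suppose that two rhombi share two points. If these are in the same column, the rhombi coincide by (iii). If they are in different columns, they span an edge of both rhombi, which then coincide by (ii). Finally, a line has one point in each column. So it shares at most two points with a rhombus, and two shared points span an edge of both. Thus $\Sigma$ is strictly polyhedral. It has $p^2$ vertices, $p^2(p-1)$ edges, $p(p-1)$ lines and $p^2(p-1)/4$ rhombi, and Euler's formula gives the genus.
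\end{proof}

The word line will always mean a face of $\Sigma$, so rows and columns are not lines. Two points in different rows and different columns lie on a unique line.

\section{Narrow convex sets}\label{sec:narrow}

Let $U$ be a convex set of vertices of $\Sigma$. We write $U_x:=\{y\mid(x,y)\in U\}$ and $k_x:=|U_x|$. By a pair we mean two distinct points of $U$ in the same column. It is a right pair if their difference is a square and a left pair otherwise. The numbers of right and left pairs in column $x$ are denoted by $r_x$ and $l_x$.

A pair is a diagonal of a unique rhombus. The other two vertices of this rhombus lie in the adjacent column on the right or on the left, according to the kind of the pair. By convexity at least one of them belongs to $U$. Any such vertex is said to support the pair.

\begin{lem}\label{lem:support}
Every convex set $U$ has the following properties.
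\begin{enumerate}\itemsep=0pt
\item[$(i)$] A support of the pair $\{(x,\mu\pm h)\}$ has second coordinate $\mu\pm\kappa_xh$ for a right pair, and $\mu\pm\kappa_{x-1}^{-1}h$ for a left pair.
\item[$(ii)$] Different pairs supported by the same point are disjoint.
\item[$(iii)$] If $z$ supports $\{u,u'\}$ and $u$ supports $\{z,z'\}$, then these two pairs are the diagonals of one rhombus.
\item[$(iv)$] $2(r_x+l_{x+1})\leq k_xk_{x+1}$ for every $x$.
\item[$(v)$] Suppose that $U$ misses some column, and number the others consecutively from $1$ to $p-1$. If two points of $U$ lie in different rows and in columns $i<j$, then $U$ contains the points of their line in columns $i,i+1,\dots,j$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) restates the shape of the rhombi. If $z$ supports a pair containing $u$, then the rhombus of that pair is the unique rhombus containing the edge $zu$. This gives (ii) and (iii). A rhombus with one diagonal in $U$ has at least two edges inside $U$, and one with both diagonals in $U$ has four. Different rhombi have no common edge, and at most $k_xk_{x+1}$ edges of gap $x$ lie inside $U$, whence (iv). In (v), the other arc of the line passes through the missing column.
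\end{proof}

Whenever columns are renumbered by a translation, as in (v), the parameters $\kappa_x$ are renumbered with them. This preserves admissibility.

\begin{pro}\label{pro:narrow}
A non-empty connected convex set $U$ which meets at most three columns satisfies $\chi(U)\geq0$.
\end{pro}

\begin{proof}
By connectedness we may assume that $U$ meets exactly the columns $1,\dots,t$, where $t\leq3$. All pairs in column $1$ are right pairs and all pairs in column $t$ are left pairs, since every pair has a support.

If $t=1$, then $U$ is a point. If $t=2$, Lemma~\ref{lem:support}\,(iv) reads $k_1(k_1-1)+k_2(k_2-1)\leq k_1k_2$, that is,
\[
(k_1-k_2)^2+(k_1-1)^2+(k_2-1)^2\leq2 .
\]
Hence $k_1,k_2\leq2$ and $e(U)\leq k_1k_2\leq|U|$.

Let $t=3$ and write $(a,b,c)=(k_1,k_2,k_3)$, $l=l_2$, $r=r_2$. Lemma~\ref{lem:support}\,(iv) gives
\begin{equation}\label{eq:lr}
2l\leq a(b+1-a),\qquad 2r\leq c(b+1-c).
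\end{equation}
Adding these inequalities we obtain $b(b-1)\leq(b+1)^2/2$, so $b\leq4$.

\textbf{Case $b=1$.} Here $e(U)\leq a+c<|U|$.

\textbf{Case $b=3$ or $b=4$.} We derive a contradiction using only parts (ii)--(iv) of Lemma~\ref{lem:support}, which are symmetric in left and right. If $b=3$, we may therefore assume $l\geq2$. If $b=4$, we may assume that $l\geq3$ and that no point belongs to all left pairs of column $2$. Indeed, a point belongs to only three pairs, and if $l=r=3$ and the pairs of one kind have a common point, then those of the other kind form a triangle. In both cases $l\geq b-1$, and \eqref{eq:lr} leaves the possibilities $a=2$ and $(a,b)=(3,4)$.

Let $a=2$ and let $\{u,u'\}$ be the pair in column $1$. Every left pair of column $2$ is supported by $u$ or $u'$. If $\{u,u'\}$ has only one support $z$, then by (iii) no left pair contains $z$. The left pairs then lie among the other $b-1$ points. So $l\leq1$ if $b=3$, and $l\leq2$ if $b=4$, because by (ii) each of $u$, $u'$ supports at most one of them. If $\{u,u'\}$ has two supports $z$, $z'$, then by (iii) $\{z,z'\}$ is the only left pair containing $z$ or $z'$. Again $l\leq1$ if $b=3$ and $l\leq2$ if $b=4$. This contradicts $l\geq b-1$.

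Let $(a,b)=(3,4)$. Choose a support for each of the three pairs of column $1$. By (ii) these are three different points $z_1$, $z_2$, $z_3$. Suppose that $\{z_i,z_j\}$ is a left pair, supported by $u$. The pairs assigned to $z_i$ and $z_j$ together cover the three points of $U$ in column $1$, so one of them, say that of $z_i$, contains $u$. By (iii), $z_j$ supports this pair as well as its own, against (ii). Hence every left pair contains the fourth point of $U$ in column $2$, contrary to our assumption.

\textbf{Case $b=2$.} By \eqref{eq:lr} we have $a,c\leq3$. Three points in an outer column would require three different supports in column $2$, so $a,c\leq2$. Suppose first that the pair in column $2$ is a left pair, and let $u$ be a support of it. If $a=1$, the part of $U$ in columns $1$ and $2$ is a path. If $a=2$, it is a full rhombus by (iii). Either way this part has Euler characteristic $1$. If $c=1$, one vertex and at most two edges are added, and $\chi(U)\geq0$.

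It remains to exclude $c=2$. Put $(\rho,\sigma)=(\kappa_1^{-1},\kappa_2^{-1})$. The relations in parts (i) and (v) of Lemma~\ref{lem:support} are invariant under affine changes of the second coordinate. For the following computation we can thus assume that $U_2=\{1,-1\}$ and that $u$ has second coordinate $\rho$. By (v), each $w\in U_3$ satisfies $w=\rho$ or $(\rho+w)/2\in U_2$. Therefore
\[
U_3\subset\{\rho,\ 2-\rho,\ -2-\rho\}.
\]
Write $U_3=\{\nu\pm h\}$. By (i), one of the numbers $\nu\pm\sigma h$ equals $1$ or $-1$. If $U_3=\{2-\rho,-2-\rho\}$, then $\nu=-\rho$ and $h=\pm2$, so one of $\rho\pm2\sigma$ equals $1$ or $-1$. If $U_3=\{\rho,2\epsilon-\rho\}$ with $\epsilon=\pm1$, then $\nu=\epsilon$ and $h=\pm(\rho-\epsilon)$, so $\sigma(\rho-\epsilon)\in\{0,2,-2\}$. The value $0$ is impossible because $\sigma\neq0$ and $\rho\neq\pm1$. All the other alternatives are forbidden by (A-4).

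If the pair in column $2$ is a right pair, the same argument applies with columns $1$ and $3$ exchanged and with $(\rho,\sigma)=(\kappa_2,\kappa_1)$.
\end{proof}

\section{Wide convex sets}\label{sec:wide}

With four columns available, taking midpoints can be iterated. In a small set this forces the coordinates to have simple rational ratios, whereas a rhombus produces the ratio $\kappa_x$. The next definition collects what is needed for this argument.

\begin{defi}
Four consecutive columns form a regular window for a convex set $U$ if
\begin{enumerate}\itemsep=0pt
\item[(W-1)] each of them contains at least $1$ and at most $9$ points of $U$,
\item[(W-2)] some edge joins two points of $U$ in the two middle columns,
\item[(W-3)] whenever two points of $U$ lie in different rows and in different columns of the window, $U$ contains the points of their line in the columns of the window between them.
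\end{enumerate}
\end{defi}

\begin{lem}\label{lem:window}
The part of $U$ in a regular window consists of four points of one line.
\end{lem}

\begin{proof}
Number the columns $1,2,3,4$ and choose any $a\in U_1$ and $d\in U_4$. Put $\delta:=(d-a)/3$. Let $V$ be the set of points of $U$ in columns $2$ and $3$, so that $|V|\leq18$. Define the offset of a point $(x,y)\in V$ to be $y-a-(x-1)\delta$. By (W-3), the moves
\[
(3,y)\mapsto\Bigl(2,\frac{a+y}2\Bigr)\quad(y\neq a),\qquad\qquad
(2,y)\mapsto\Bigl(3,\frac{y+d}2\Bigr)\quad(y\neq d)
\]
send points of $V$ to points of $V$. Each move halves the offset. The only points at which no move is available are $(3,a)$ and $(2,d)$, and their offsets are $-2\delta$ and $2\delta$.

Start at a point of $V$ with non-zero offset. If $18$ successive moves were possible, some point would be repeated, and we would have $2^j=1$ in $\F_p$ for some $1\leq j\leq18$. This is false because $p>2^{18}$. So we reach $(3,a)$ or $(2,d)$ after at most $17$ moves. Consequently every offset is $0$ or $\pm2^j\delta$ with $1\leq j\leq18$. If $a=d$, then all offsets vanish and $V$ lies in row $a$, contradicting (W-2). We have shown that
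\begin{equation}\label{eq:rational}
\delta\neq0\qquad\text{and}\qquad U_2\cup U_3\cup\{a,d\}\subset a+\cN\delta
\end{equation}
for every choice of $a\in U_1$ and $d\in U_4$.

Suppose now that there is a pair in column $2$ or $3$, and take a support of it. The support lies in the window. If it is in column $1$ or $4$, use it as the chosen point of that column. By \eqref{eq:rational}, the two points of the pair and the support have second coordinates $a+n\delta$, $a+n'\delta$ and $a+n''\delta$, with $n,n',n''\in\cN$ and $n\neq n'$. Lemma~\ref{lem:support}\,(i) then shows that
\[
\frac{2n''-n-n'}{n-n'}\in\{\pm\kappa_x,\ \pm\kappa_x^{-1}\}
\]
for some $x$. Since $\cR=-\cR$, this contradicts (A-3).

Hence $U_2=\{b\}$ and $U_3=\{c\}$ are singletons. Any $a\in U_1$ and $d\in U_4$ are different by \eqref{eq:rational}, so by (W-3) the line through $(1,a)$ and $(4,d)$ passes through $(2,b)$ and $(3,c)$. This determines $a$ and $d$.
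\end{proof}

To find regular windows we must bound the numbers $k_x$. We use the theorem of Alon, Nathanson and Ruzsa \cite{ANR}: if $A,B\subset\F_p$ are non-empty and $|A|\neq|B|$, then the sums $a+b$ with $a\in A$, $b\in B$, $a\neq b$ take at least $\min(p,|A|+|B|-2)$ values. By deleting an element when $|A|=|B|>1$, we obtain for all non-empty $A$ and $B$
\begin{equation}\label{eq:ANR}
\bigl|\{a+b\mid a\in A,\ b\in B,\ a\neq b\}\bigr|\geq\min(p,\,|A|+|B|-3).
\end{equation}

\begin{pro}\label{pro:missing}
A connected convex set which misses some column and meets at least four columns is contained in a line.
\end{pro}

\begin{proof}
We may assume that $U$ meets exactly the columns $1,\dots,t$, where $4\leq t\leq p-1$. Let $M:=\max_xk_x$. We first note that
\begin{equation}\label{eq:plateau}
k_j\geq M-1\qquad\text{for}\quad1<j<t.
\end{equation}
Indeed, let $k_i=M$ and $i\neq j$. Take a point $w\in U$ in column $t$ if $i<j$, and in column $1$ if $i>j$. At least $M-1$ points of $U$ in column $i$ are outside the row of $w$. The lines joining them to $w$ cross column $j$ at different points, and these belong to $U$ by Lemma~\ref{lem:support}\,(v).

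Next we show that $M\leq9$. Let $t=4$. Summing Lemma~\ref{lem:support}\,(iv) over $x$ gives $\sum_xk_x(k_x-1)\leq\sum_xk_xk_{x+1}$, that is, $\sum_x(k_x-k_{x+1})^2\leq2|U|$. Together with \eqref{eq:plateau} this yields
\[
8M\geq k_1^2+(k_2-k_1)^2+(k_3-k_4)^2+k_4^2\geq\frac{k_2^2+k_3^2}2\geq(M-1)^2,
\]
so $M\leq9$.

Let $t\geq5$. By Lemma~\ref{lem:support}\,(v), $U_3$ contains $(y+y')/2$ whenever $y\in U_2$, $y'\in U_4$ and $y\neq y'$. So \eqref{eq:ANR} and \eqref{eq:plateau} give $k_3\geq\min(p,2M-5)$. If $k_3<p$, it follows that $M\leq5$. Suppose that $k_3=p$. Then $k_2\geq p-1$. A full column has $p(p-1)/4$ left pairs, and each point belongs to $(p-1)/2$ of them, so $l_2\geq(p-1)(p-2)/4$. All pairs in column $1$ are right pairs. Hence Lemma~\ref{lem:support}\,(iv) implies
\[
\frac{(p-1)(p-2)}2\leq k_1(p+1-k_1)\leq\frac{(p+1)^2}4,
\]
which is false for $p\geq8$.

Thus any four consecutive columns among $1,\dots,t$ satisfy (W-1). They satisfy (W-2) by connectedness and (W-3) by Lemma~\ref{lem:support}\,(v). By Lemma~\ref{lem:window}, each such window contains just four points of $U$, and they are collinear. Successive windows share three of these points, so their lines coincide.
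\end{proof}

\begin{pro}\label{pro:all}
Let $U$ be convex. If $U$ and its complement are connected and both meet every column, then one of them is contained in a line.
\end{pro}

\begin{proof}
Every edge lies on one of the $p(p-1)$ lines, so $U$ cuts at most $2p(p-1)$ edges. On the other hand, a point has $p-1$ neighbours in each adjacent column. With $k=k_x$ and $k'=k_{x+1}$, the number of cut edges in gap $x$ is therefore at least
\[
k(p-1-k')+k'(p-1-k)\geq\psi(k+k'),\qquad\text{where}\quad\psi(m):=(p-1)m-\frac{m^2}2 .
\]
The same estimate applies to the complement of $U$. Put
\[
m_x:=\min(k_x+k_{x+1},\ 2p-k_x-k_{x+1}),
\]
so that $2\leq m_x\leq p$. Since $\psi(2)=2p-4$, we obtain
\begin{equation}\label{eq:budget}
\sum_{x\in\F_p}\bigl(\psi(m_x)-\psi(2)\bigr)\leq2p .
\end{equation}
For $m=2,3,4$ we have $\psi(m)-\psi(2)\geq(m-2)(p-4)$. For $5\leq m\leq p$, concavity gives $\psi(m)-\psi(2)\geq3p-27/2>2p$. Hence \eqref{eq:budget} forces $m_x\leq4$ for all $x$, and $\sum_x(m_x-2)\leq2$.

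Each gap thus satisfies either $k_x+k_{x+1}\leq4$ or $k_x+k_{x+1}\geq2p-4$. Adjacent gaps share a column, so the same alternative holds for all gaps. Replacing $U$ by its complement if necessary, we may assume it is the first. Then $2|U|=\sum_xm_x$, and so
\begin{equation}\label{eq:size}
|U|\leq p+1,\qquad 1\leq k_x\leq2 .
\end{equation}

Suppose that some line $\ell$ contains at least $p-2$ points of $U$, and let $z\in U\setminus\ell$. At most seven of these points lie in columns at cyclic distance at most $3$ from that of $z$, and at most one lies in the row of $z$. Let $w$ be any other one. By convexity, $U$ contains an arc from $z$ to $w$ of the line through these two points. This arc has at least four points besides $w$, none of them on $\ell$. Then $|U|\geq p+2$, contradicting \eqref{eq:size}. So in this case $U\subset\ell$.

Suppose finally that every line contains at most $p-3$ points of $U$. If two points of a line are at most three columns apart, the longer arc between them has at least $p-2$ points. Hence, if both belong to $U$, the shorter arc lies in $U$. So every window of four consecutive columns satisfies (W-3), and it satisfies (W-1) by \eqref{eq:size}. As $U$ is connected and meets every column, at most one gap contains no edge inside $U$. Therefore at least $p-1$ successive windows are regular. They cover all columns, and Lemma~\ref{lem:window} shows, as in the previous proof, that $U$ lies on a line.
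\end{proof}

\section{Splitting cycles}\label{sec:splitting}

We can now return to the dual map. It has $p^2$ faces, each of length $2(p-1)$, and its vertices have degree $4$ or $p$.

\begin{thm}\label{thm:main}
Let $p>2^{32}$ be a prime with $p\equiv5\pmod8$, and let $\Sigma$ be the map of Proposition~$\ref{pro:map}$ for any admissible family. Then $\Sigma^*$ is an embedding of a simple $3$-connected graph, with face-width at least $3$, in the closed orientable surface of genus
\[
1+\frac{p(3p^2-11p+4)}8 .
\]
Every cycle of this graph which separates the surface bounds a disk. In particular, $\Sigma^*$ has no splitting cycle.
\end{thm}

\begin{proof}
The first assertion follows from Proposition~\ref{pro:map}\,(iv) and Lemma~\ref{lem:dual}. Let $C$ be a separating cycle of $\Sigma^*$, and let $U$ and $U'$ be the sets of vertices of $\Sigma$ on its two sides. By Lemma~\ref{lem:sides}, they are complementary non-empty connected convex sets, and it suffices to show that $\chi(U)\geq0$ or $\chi(U')\geq0$.

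If one of the two sets meets at most three columns, this is Proposition~\ref{pro:narrow}. Otherwise one of them is contained in a line. This follows from Proposition~\ref{pro:missing} if $U$ or $U'$ misses a column, and from Proposition~\ref{pro:all} if neither does. A non-empty connected subset of a line spans either a path or the whole closed face, so its Euler characteristic is $1$.
\end{proof}

Admissible families exist by Lemma~\ref{lem:admissible}, and there are infinitely many primes congruent to $5$ modulo $8$. Thus we obtain the following.

\begin{cor}
Zha's conjecture is false. There are polyhedral embeddings without splitting cycles in closed orientable surfaces of arbitrarily large genus.
\end{cor}

Together with the theorem of Zha and Zhao \cite{ZZ}, this shows that the least face-width which guarantees a splitting cycle on all orientable surfaces of genus at least $2$ is $4$, $5$ or $6$. We have not determined which. No attempt was made to optimize the bound $2^{32}$, so much smaller counterexamples may exist. Our argument relies on almost every two faces of $\Sigma^*$ having a common vertex. That cannot happen in a large triangulation, and Barnette's conjecture seems to need a different mechanism.

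\begin{thebibliography}{99}\itemsep=0pt

\bibitem{ANR}
Alon N., Nathanson M.B., Ruzsa I., Adding distinct congruence classes modulo a prime, \emph{Amer. Math. Monthly} \textbf{102} (1995), 250--255.

\bibitem{Biggs}
Biggs N., Automorphisms of imbedded graphs, \emph{J. Combin. Theory Ser.~B} \textbf{11} (1971), 132--138.

\bibitem{BLR}
Bilu Y.F., Lev V.F., Ruzsa I.Z., Rectification principles in additive number theory, \emph{Discrete Comput. Geom.} \textbf{19} (1998), 343--353.

\bibitem{BA}
Brehm U., Altshuler A., On weakly neighborly polyhedral maps of arbitrary genus, \emph{Israel J. Math.} \textbf{53} (1986), 137--157.

\bibitem{BMR}
Brunet R., Mohar B., Richter R.B., Separating and nonseparating disjoint homotopic cycles in graph embeddings, \emph{J. Combin. Theory Ser.~B} \textbf{66} (1996), 201--231.

\bibitem{DL}
Despr\'e V., Lazarus F., Some triangulated surfaces without balanced splitting, \emph{Graphs Combin.} \textbf{32} (2016), 2339--2353.

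\bibitem{EZ}
Ellingham M.N., Zha X., Separating cycles in doubly toroidal embeddings, \emph{Graphs Combin.} \textbf{19} (2003), 161--175.

\bibitem{FW}
Figueroa-Centeno R.M., White A.T., Topological models for classical configurations, \emph{J. Statist. Plann. Inference} \textbf{86} (2000), 421--434.

\bibitem{Jennings}
Jennings D.L.G., Separating cycles in triangulations of the double torus, Ph.D. Thesis, Vanderbilt University, 2003.

\bibitem{LZ}
Lando S.K., Zvonkin A.K., Graphs on surfaces and their applications, Springer, Berlin, 2004.

\bibitem{LN}
Lidl R., Niederreiter H., Finite fields, 2nd ed., Cambridge University Press, Cambridge, 1997.

\bibitem{MT}
Mohar B., Thomassen C., Graphs on surfaces, Johns Hopkins University Press, Baltimore, 2001.

\bibitem{Sz}
Szlach\'anyi K., Oriented closed polyhedral maps and the Kitaev model, \emph{SIGMA} \textbf{20} (2024), 048, arXiv:2302.08027.

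\bibitem{ZZ}
Zha X., Zhao Y., On non-null separating circuits in embedded graphs, in Graph Structure Theory, \emph{Contemp. Math.}, Vol.~147, Amer. Math. Soc., Providence, RI, 1993, 349--362.

\end{thebibliography}

\end{document}
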